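\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ord}{ord}
\def\N{\mathbb N}\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\G{\Gamma}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\title[Orbits asymptotic to periodic and irrationally neutral curves]{Stable manifolds and orbits asymptotic to periodic and irrationally neutral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a formal invariant curve of $F\in\Diff(\C^2,0)$. When $F|_\G$ is attracting, or rationally neutral and non-periodic, the orbits asymptotic to $\G$ are known to be captured by finitely many stable manifolds. We extend this theorem to periodic restrictions, apart from two degenerate situations, and determine exactly when such orbits exist. In any dimension, we prove that no orbit is asymptotic to a curve of fixed points whose normal multipliers satisfy a Brjuno condition. We also answer a question of L\'opez-Hernanz, Raissy, Rib\'on and Sanz: an irrationally neutral curve can have asymptotic orbits, and the theorem can fail for it. For Siegel curves through an isolated fixed point with eigenvalues $\lambda$ and $1$, such examples exist if and only if $\liminf|\lambda^q-1|^{1/q}=0$.
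\end{abstract}
\maketitle

\section{Introduction}

Consider a germ of biholomorphism $F$ fixing the origin, defined in a bounded neighborhood $V$ of it. By a \emph{stable manifold} we mean a locally closed complex submanifold $S\subset V$ with $F(S)\subset S$, all of whose orbits tend to $0$.

In one variable, a non-trivial orbit can tend to $0$ only if the germ is attracting, or rationally neutral and non-periodic. The difficult part of this statement, which excludes irrationally neutral multipliers, is due to P\'erez-Marco \cite{Per}. In two variables, stable manifolds have been constructed by Ueda \cite{Ued}, Hakim \cite{Hak}, Abate \cite{Aba} and many others; see the survey \cite{Lop}.

We are concerned with the orbits \emph{asymptotic} to an irreducible formal invariant curve $\G$, that is, the non-trivial orbits which tend to $0$ and whose lifts by successive blow-ups tend to the infinitely near points of $\G$. We say that $(F,\G)$ has a \emph{finite base} if every small enough $V$ contains a finite, possibly empty, family of pairwise disjoint stable manifolds, of pure positive dimension and with finitely many connected components, such that their non-trivial orbits are asymptotic to $\G$ and every orbit asymptotic to $\G$ eventually lies in their union.

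L\'opez-Hernanz, Raissy, Rib\'on and Sanz proved in \cite[Theorem 1]{LRRS} that, in dimension two, \emph{$(F,\G)$ has a non-empty finite base if $F|_\G$ is attracting, or rationally neutral and non-periodic}. L\'opez-Hernanz, Rib\'on, Sanz and Vivas \cite{LRSV} extended this to all dimensions. Two kinds of neutral restrictions are left out of both papers. For periodic ones, \cite{LRRS} gives examples with and without asymptotic orbits. For irrationally neutral ones, it leaves open whether asymptotic orbits can exist. These two cases are our subject.

\medskip

Let $F\in\Diff(\C^2,0)$ be non-periodic and let $F|_\G$ be periodic. Then $\G$ is an analytic curve, fixed pointwise by an iterate $G$ of $F$. Its \emph{normal multiplier} is the function $\mu=\det DG|_\G$. If $\mu$ is a constant root of unity, we call $\G$ \emph{unipotent} and choose $G$ so that $\mu\equiv1$. After blow-ups we then have $\G=\{y=0\}$ and
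\begin{equation}\label{eq:unip}
G(x,y)=\bigl(x+y^m(a(x)+O(y)),\ y+y^{m+1}(b(x)+O(y))\bigr),
\end{equation}
where $m\ge1$ and $a,b\in\C\{x\}$ are not both zero. We say that $\G$ is \emph{irregular} if $a\ne0$ and $b/a$ has a pole of order $p+1\ge2$. We say that $\G$ is \emph{resonant} if $a\neq0$, the function $b/a$ has at most a simple pole, and its residue $\beta$ satisfies $\ord a-1+m\beta=0$. Finally, a curve of periodic points is \emph{exceptional} in the following two cases:
\begin{enumerate}[(E1)]
\item $\mu$ is a constant $e^{2\pi i\theta}$, where $\theta$ is irrational and not a Brjuno number;
\item $\G$ is resonant, and the transform of $G$ at some infinitely near point of $\G$ has a non-constant formal first integral.
\end{enumerate}
We can now state the main result.

\begin{Theorem}\label{th:main}
Let $\G$ be an irreducible formal invariant curve of $F\in\Diff(\C^2,0)$ which is neither irrationally neutral nor exceptional. Then $(F,\G)$ has a finite base. The base is non-empty if and only if
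\begin{enumerate}[(i)]
\item $F|_\G$ is attracting, or
\item $F|_\G$ is rationally neutral and non-periodic, or
\item $\G$ is an irregular curve of periodic points.
\end{enumerate}
In case (iii), $(G,\G)$ has a base formed by $pm$ connected and simply connected open sets.
\end{Theorem}

\begin{Remark}
Formal curves invariant by an iterate of $F$ reduce to invariant ones as in \cite[Remark 1]{LRRS}. We have not been able to decide whether the conclusion holds in cases (E1) and (E2).
\end{Remark}

The main difficulty in the periodic case is that an orbit might drift along $\G$, more slowly than any finite order normal form can detect, following a curve on which $|\mu|=1$. We prevent this with invariant real hypersurfaces which surround the origin at every scale and are only polynomially thin.

This argument works in any dimension. Let $G\in\Diff(\C^{d+1},0)$ fix pointwise an irreducible analytic curve $\G$. For a suitable, possibly ramified, parametrization $\gamma(s)$, the eigenvalues of $DG(\gamma(s))$ are $1$ and holomorphic functions $\mu_j=e^{L_j(s)}$, $1\le j\le d$. Fix a norm on the finite dimensional space $E$ spanned by $1,L_1,\dots,L_d$, and put
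$$\omega(k)=\min\bigl(1,\ \min\{\|\beta\cdot L-2\pi il\|:\beta\in\Z^d,\ 0<|\beta|\le k,\ l\in\Z\}\bigr),$$
where $|\beta|=\sum|\beta_j|$. We consider the Brjuno condition
\begin{equation}\label{eq:B}
\sum_{k=1,2,4,8,\dots}\frac1k\log\frac1{\omega(k)}<\infty .
\end{equation}

\begin{Theorem}\label{th:barrier}
If \eqref{eq:B} holds, then no orbit of $G$ is asymptotic to $\G$.
\end{Theorem}

Condition \eqref{eq:B} concerns the functions $\mu_j$, and not merely their values at $0$. If the functions $L_j-L_j(0)$ are linearly independent over $\R$, then $\omega$ is bounded below, so \eqref{eq:B} holds whatever the spectrum of $DG(0)$.

Our last result shows that irrationally neutral curves must be left out of Theorem~\ref{th:main}. Let $\lambda$ have modulus one and not be a root of unity. Denote by $\mathcal S_\lambda$ the set of pairs $(F,\G)$ such that $F\in\Diff(\C^2,0)$ has an isolated fixed point at $0$, $\spec DF(0)=\{\lambda,1\}$, and $\G$ is a non-singular analytic invariant curve on which $F$ is analytically conjugate to $x\mapsto\lambda x$.

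\begin{Theorem}\label{th:irr}
Some pair in $\mathcal S_\lambda$ has an orbit asymptotic to $\G$ if and only if
\begin{equation}\label{eq:C}
\liminf_{q\to\infty}|\lambda^q-1|^{1/q}=0.
\end{equation}
If \eqref{eq:C} holds, there is a pair in $\mathcal S_\lambda$ with uncountably many orbits asymptotic to $\G$, none of which lies in a stable manifold with finitely many connected components. In particular, this pair has no finite base.
\end{Theorem}

Taking the product with an expanding linear map, one sees that the theorem of \cite{LRSV} cannot be extended to irrationally neutral curves in any dimension greater than one, even if empty bases are allowed.

Theorem~\ref{th:barrier} is proved in Section~\ref{sec:barrier}, Theorem~\ref{th:main} in Sections~\ref{sec:unip} and~\ref{sec:concl}, and Theorem~\ref{th:irr} in Sections~\ref{sec:none} and~\ref{sec:ex}. Before starting, let us indicate the closest earlier work and the ideas that we borrow.

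- Cases (i) and (ii) of Theorem~\ref{th:main} are the theorem of \cite{LRRS}. The domains of case (iii) are essentially those found by L\'opez-Hernanz and Rosas \cite{LR1} at a saddle-node whose weak separatrix is pointwise fixed. Our contribution in the periodic case is the classification: these domains form a base, and the other non-exceptional curves have no asymptotic orbit.

- The residue $\beta$ is a Camacho--Sad type index, as in \cite{Aba,ABT}. Part of Step 2 in the proof of Theorem~\ref{th:reg} also follows from the flower theorem of \cite{LR2}, whose hypotheses exclude resonant curves.

- The majorant and counting arguments in Section~\ref{sec:barrier} are those of Siegel \cite{Sie}, Brjuno \cite{Brj} and P\"oschel \cite{Pos}. We repeat them because we need the dependence on the constants. Choosing circles that avoid resonances is a classical device in the theory of monogenic functions (cf.\ \cite{Arn}), and confinement by invariant manifolds is familiar from KAM theory.

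- Lyubich, Radu and Tanase \cite{LRT} carried P\'erez-Marco's theorem over to germs with exactly one neutral eigenvalue, whereas ours have two. For eigenvalues $1$ and a Diophantine $\lambda$, Boc Thaler, Bracci and Peters \cite{BBP} obtained orbits accumulating on a rotation curve; like them, we control oscillating sums by summation by parts. Condition \eqref{eq:C} and the use of lacunary series go back to Cremer \cite{Cre}, and the last step of Section~\ref{sec:ex} is modeled on the Snail Lemma.

\section{Fixed curves, asymptotic orbits and blow-ups}\label{sec:prel}

We use the following facts from \cite[Section 2]{LRRS} and \cite[Section 2]{LRSV}. Blow-ups at the infinitely near points of $\G$ preserve $F|_\G$ and the asymptotic orbits. After finitely many of them, $\G$ is non-singular and transversal to the exceptional divisor $\{x=0\}$. If $\G=\{y=0\}$, a non-trivial orbit $(x_n,y_n)\to0$ is asymptotic to $\G$ if and only if $y_n=O(|x_n|^N)$ for every $N$. When $F|_\G$ is the identity or a rotation, such an orbit cannot meet $\G$, and the condition reads
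\begin{equation}\label{eq:flat}
\log|x_n|=o(\log|y_n|).
\end{equation}

Blow-ups are isomorphisms away from their centers, so they preserve the normal multipliers. In \eqref{eq:unip}, a change of coordinates preserving $\G$ keeps $m$ and $\ord a$, and adds a holomorphic form to $(b/a)dx$. A blow-up keeps $m$ and replaces $(a,b)$ with $(x^ma,x^mb-x^{m-1}a)$. Passing to an iterate multiplies $(a,b)$ by an integer. Thus irregularity, resonance and the integers $m,p$ do not depend on the choices made.

The next lemma will be used twice to contradict \eqref{eq:flat}.

\begin{lemma}\label{lem:slow}
Let $P(v)=v+cv^{k+1}+\cdots$ and $Q(v)$ be polynomials with $c\ne0$, $k\ge1$ and $Q(0)=0$. Suppose that $v_n,x_n\in\C^*$ tend to $0$ and that
$$v_{n+1}=P(v_n)+O(v_n^{2k+1}),\qquad \log|x_{n+1}/x_n|=\Real Q(v_n)+O(v_n^{k+1}).$$
Then $|x_n|\le|v_n|^\varepsilon$ for some $\varepsilon>0$ and all large $n$.
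\end{lemma}

\begin{proof}
After a polynomial change of the variable $v$, we have $P(v)=v-v^{k+1}/k+O(v^{2k+1})$. Then $v_{n+1}^{-k}=v_n^{-k}+1+O(v_n^k)$, so $v_n^{-k}=n+O(\log n)$. As $v_{n+1}/v_n\to1$, there is a fixed root of unity $\xi$ with $v_n=\xi n^{-1/k}(1+O(n^{-1}\log n))$. Hence
$$\log|x_{n+1}/x_n|=\sum_{j=1}^kc_jn^{-j/k}+\epsilon_n,\qquad c_j\in\R,\quad \sum|\epsilon_n|<\infty .$$
Since $x_n\to0$, some $c_j$ is non-zero and the first such coefficient is negative. Therefore $\log|x_n|\le-\varepsilon'\log n$ for some $\varepsilon'>0$ and all large $n$.
\end{proof}

\section{$\G$-periodic case: invariant barriers}\label{sec:barrier}

This section contains the proof of Theorem~\ref{th:barrier}. We may assume that $\G=\{y=0\}\subset\C\times\C^d$ and $\gamma(s)=(s^\nu,0)$. Throughout, $\rho>0$ is small, and constants do not depend on $\rho$ or $s$. A quantity is \emph{moderate} if it is bounded by $\rho^{-N}$ for some constant $N$.

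\begin{lemma}\label{lem:circle}
There are constants $c,K,\tau>0$ such that, for every small $\rho$, some circle $\mathcal C=\{|s|=r\}$ with $\rho\le r\le2\rho$ satisfies
$$|\mu(s)^\beta-1|\ge\Omega(|\beta|),\qquad\text{where }\ \Omega(k)=c\rho^Kk^{-\tau}\omega(k),$$
for all $s\in\mathcal C$ and $\beta\in\Z^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let the $L_j$ be holomorphic near $\{|s|\le s_0\}$. All norms on $E$ are equivalent, so we may take $\|g\|=\max_{|s|\le s_0/8}|g|$, and then $|g|\le C\|g\|$ on $|s|\le s_0$. By Jensen's formula, a non-zero $g\in E$ has at most $K$ zeros in $|s|\le s_0/2$, with $K$ independent of $g$. Let $Z_g$ be the set of these zeros. Dividing $g$ by the monic polynomial with these zeros and applying Harnack's inequality, we get
$$|g(s)|\ge c\|g\|\min(1,\operatorname{dist}(s,Z_g))^K\qquad\text{for }|s|\le s_0/4.$$
Given $\beta\neq0$, only $O(|\beta|)$ of the functions $g=\beta\cdot L-2\pi il$ take a value of modulus less than $1$ in $|s|\le s_0$. For each of them and each $z\in Z_g$, discard the radii $r$ with $|r-|z||<\eta\rho|\beta|^{-d-2}$. The discarded set has measure $O(\eta\rho\sum_\beta|\beta|^{-d-1})$, which is less than $\rho$ for a small constant $\eta$. Any remaining $r\in[\rho,2\rho]$ works, with $\tau=K(d+2)$, because $|e^\zeta-1|\ge c\min(1,\operatorname{dist}(\zeta,2\pi i\Z))$.
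\end{proof}

\begin{lemma}\label{lem:H}
There are constants $N,\varepsilon_0>0$ with the following property. For small $\rho$, put $B=\{|x|<\varepsilon_0,\ |y|<\rho^N\}$. Then there is a continuous family $(H_s)_{s\in\mathcal C}$ of holomorphic functions on $B\cup G(B)$ which satisfy, on $B$,
$$|H_s-(x-s^\nu)|<\rho^\nu/2,\qquad |H_s\circ G-H_s|\le|H_s|/2.$$
\end{lemma}

\begin{proof}
\emph{Step 1: a formal invariant hypersurface.}
By \eqref{eq:B}, the germs $1,\mu_1,\dots,\mu_d$ are distinct. So there is a holomorphic matrix $T(s)$ of eigenvectors of $DG(\gamma(s))$, with first column $(1,0,\dots,0)$ and $\det T\not\equiv0$. Its inverse is moderate on $\mathcal C$. Let $s\in\mathcal C$. In the coordinates $\zeta$ given by $(x,y)=\gamma(s)+T(s)\zeta$, the map $G$ reads $\Lambda\zeta+f(\zeta)$, where $\Lambda=\operatorname{diag}(1,\mu_1,\dots,\mu_d)$. Each component of $f$ is majorized by $\sum_{k\ge2}A^k(\zeta_0+\dots+\zeta_d)^k$, with $A$ moderate.

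Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$ and $e_0=0$. There is a unique formal solution $\phi(t)=(0,t)+\sum_{|\alpha|\ge2}\phi_\alpha t^\alpha$ of
$$\Lambda\phi(t)+f(\phi(t))=\phi(\mu_1t_1,\dots,\mu_dt_d).$$
Put $\epsilon_\alpha=\min_{0\le j\le d}|\mu^{\alpha-e_j}-1|$. Comparing coefficients and enlarging $A$ by a constant factor, we obtain for $|\alpha|\ge2$, in the $\ell^1$ norm,
$$\|\phi_\alpha\|\le\epsilon_\alpha^{-1}\sum_{k\ge2}A^k\sum_{\alpha_1+\dots+\alpha_k=\alpha}\|\phi_{\alpha_1}\|\cdots\|\phi_{\alpha_k}\|.$$
By induction, $\|\phi_\alpha\|\le\sigma_\alpha\delta_\alpha$, where the two factors are defined as follows. The series $\sigma=\sum\sigma_\alpha t^\alpha$ solves $\sigma=t_1+\dots+t_d+\sum_{k\ge2}A^k\sigma^k$, so $\sigma_\alpha\le(CA^2)^{|\alpha|}$. Next, consider rooted trees whose internal vertices have at least two children and whose leaves carry labels in $\{e_1,\dots,e_d\}$ adding up to $\alpha$. Label each internal vertex with the sum $\beta$ of the leaves below it. Then $\delta_\alpha$ is the maximum, over these trees, of the product of the $\epsilon_\beta^{-1}$ over the internal vertices.

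\emph{Step 2: convergence.}
Fix such a tree, an index $0\le j\le d$ and $k\ge1$. Mark the internal vertices $\beta$ with $|\mu^{\beta-e_j}-1|<\Omega(k)/4$. By Lemma~\ref{lem:circle}, a marked vertex has $|\beta-e_j|>k$, so $|\beta|\ge k$. If a marked $\beta'$ lies strictly below a marked $\beta$, then $|\mu^{\beta-\beta'}-1|<\Omega(k)$, so $|\beta-\beta'|>k$.

The marked vertices form a forest. Assign each leaf of the tree to the nearest marked vertex above it, if there is one. A vertex with at most one child in the forest receives at least $k$ leaves, so there are at most $|\alpha|/k$ such vertices. Those with two or more children are no more numerous than those with none. Hence at most $2|\alpha|/k$ vertices are marked, and at most $2(d+1)|\alpha|/k$ satisfy $\epsilon_\beta<\Omega(k)/4$. Using \eqref{eq:B}, we get
$$\frac{\log\delta_\alpha}{|\alpha|}\le\log\frac4{\Omega(1)}+\sum_{k=1,2,4,\dots}\frac{2(d+1)}k\log\frac4{\Omega(2k)}=O\Bigl(\log\frac1\rho\Bigr).$$
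So $\|\phi_\alpha\|\le A_1^{|\alpha|}$ with $A_1$ moderate. In particular, $\phi$ converges on a ball whose radius is a fixed power of $\rho$, and it depends continuously on $s\in\mathcal C$.

\emph{Step 3: the functions $H_s$.}
The $y$-component of $\gamma(s)+T(s)\phi(t)$ vanishes at $t=0$, and its linear part has a moderate inverse. By the inverse function theorem, there is a constant $N_1$ such that the image of this parametrization contains a graph $x=\psi_s(y)$, $|y|<\rho^{N_1}$. Here $\psi_s(0)=s^\nu$, the derivative $D\psi_s$ is moderate, and $\psi_s$ is continuous in $s$. If $N$ is a large constant, the equation for $\phi$ shows that $G$ maps the part of the graph over $|y|<\rho^N$ into the graph.

Put $H_s=x-\psi_s(y)$. The first inequality holds for $N$ large. Since $G(x,0)=(x,0)$, we have $\partial_xG=(1,0)+O(y)$. Hence $|\partial_x(H_s\circ G)-1|\le1/2$ on $B$ for $N$ large. Both $H_s$ and $H_s\circ G$ vanish at $(\psi_s(y),y)$, and integrating in $x$ from this point gives the second inequality.
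\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:barrier}]
Suppose that the orbit $(x_n,y_n)$ is asymptotic to $\G$. For large $n$ we have $x_n\neq0$ and $|y_n|\le|x_n|^{N+1}$, and $x_{n+1}/x_n\to1$. Given a small $\rho$, let $n_1$ be the last index with $|x_{n_1}|\ge2(2\rho)^\nu$. It tends to infinity as $\rho\to0$. So $|x_n|\le4(2\rho)^\nu$ and $(x_n,y_n)\in B$ for all $n\ge n_1$, provided $\rho$ is small.

Consider the loops $s\in\mathcal C\mapsto H_s(x_n,y_n)$. By the first inequality of Lemma~\ref{lem:H}, the loop with $n=n_1$ avoids $0$ and has winding number $0$. By the second inequality and induction, the same is true for all $n\ge n_1$. But once $|x_n|<\rho^\nu/2$, the first inequality shows that the loop is homotopic in $\C^*$ to $s\mapsto-s^\nu$, whose winding number is $\nu\ge1$. This is a contradiction.
\end{proof}

\section{$\G$-periodic case: unipotent curves}\label{sec:unip}

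In this section $G$ has the form \eqref{eq:unip}. We write $\Delta f=f\circ G-f$, and $\Delta\log f$ for the principal logarithm of $(f\circ G)/f$.

\begin{theorem}\label{th:irreg}
If $\G$ is irregular, then $(G,\G)$ has a base formed by $pm$ connected and simply connected open sets, contained in $\{xy\ne0\}$.
\end{theorem}

\begin{proof}
Write $b=b_0x^l(1+O(x))$ and $a=a_0x^{l+p+1}(1+O(x))$, with $a_0b_0\ne0$. Put
$$M=l+p+2,\qquad w=-\frac1{mb_0x^ly^m},\qquad z=\frac{mb_0}{pa_0x^p}.$$
In the region $0<|y|<|x|^M$ we have $\Delta\log x=a_0x^{l+p}y^m(1+O(x))$ and $\Delta\log y=b_0x^ly^m(1+O(x))$. Therefore
\begin{equation}\label{eq:zw}
\Delta w=1+O(x),\qquad\Delta z=(1+O(x))/w.
\end{equation}
Fix an integer $K\ge1+(l+Mm)/p$. For $R$ large, consider the convex open set
$$D=\{|\arg z|<\pi/4,\ \Real z>R,\ |\arg w|<\pi/8,\ \Real w>(\Real z)^K\}.$$
The map $(x,y)\mapsto(z,w)$ is a covering of $(\C^*)^2$ of degree $pm$. So the preimage $U$ of $D$ has $pm$ components, each biholomorphic to $D$. On $U$ we have $|y|^m=O(|z|^{l/p-K})$. Hence, for $R$ large, $U$ lies in the region $|y|<|x|^M$ and in any prescribed neighborhood of $0$.

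By \eqref{eq:zw}, on $U$ we have $|\arg\Delta w|<\pi/8$, $|\arg\Delta z|<\pi/4$ and $\Real\Delta w>1/2$, while $(\Real z)^K$ increases by $O(1/R)$. Thus $G(U)\subset U$. To see that each component is invariant, lift the segment in $D$ joining the images of $P$ and $G(P)$, starting at $P$. The endpoint of the lift and $G(P)$ both have coordinates with ratios close to $1$ to those of $P$. Deck transformations multiply the coordinates by $pm$-th roots of unity, so these two points coincide.

Along an orbit in $U$ we have $|w_n|=O(n)$, so $\Real z_n\to\infty$ and $x_n\to0$. Then \eqref{eq:zw} gives
$$w_n\sim n,\qquad z_n\sim\log n,$$
which implies \eqref{eq:flat}. Conversely, an orbit asymptotic to $\G$ eventually satisfies $0<|y_n|<|x_n|^M$. So the same two estimates hold for it, and it enters $U$.
\end{proof}

\begin{theorem}\label{th:reg}
If $\G$ is not irregular and does not satisfy \textup{(E2)}, then no orbit of $G$ is asymptotic to $\G$.
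\end{theorem}

\begin{proof}
Suppose that $(x_n,y_n)$ is such an orbit. The estimates in Steps 1 and 2 are along the orbit, and use \eqref{eq:flat}.

\emph{Step 1: the case $a=0$.} Write $b=b_0x^l(1+O(x))$ with $b_0\ne0$, and put $u=x^ly^m$. Then $\Delta\log x=O(y^{m+1}/x)$ and $\Delta\log u=mb_0u(1+o(1))$. So $nu_n$ has a non-zero limit, and \eqref{eq:flat} gives
\begin{equation}\label{eq:rates}
|x_n|=n^{o(1)},\qquad|y_n|=n^{-1/m+o(1)}.
\end{equation}
Hence $\Delta\log x$ is summable along the orbit, which contradicts $x_n\to0$.

\emph{Step 2: $a\ne0$ and $\G$ is not resonant.} Write $a=a_0x^\alpha(1+O(x))$ with $a_0\ne0$, and $b/a=\beta/x+h'(x)$ with $h\in x\C\{x\}$. Put $u=x^{\alpha-1}y^m$ and $\chi=\alpha-1+m\beta\neq0$. We have
$$\Delta\log x=a_0u(1+o(1)),\quad\Delta\log y=a_0u(\beta+o(1)),\quad\Delta\log u=a_0u(\chi+o(1)).$$
Again $nu_n$ has a non-zero limit and \eqref{eq:rates} holds. Continuing the logarithms along the orbit, we get $\log u_n=-\log n+O(1)$. Taylor's formula gives
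$$\Delta(\log y-\beta\log x-h(x))=O(y^{m+1}/x^2),$$
which is summable by \eqref{eq:rates}. It follows that $\log u_n=\chi\log x_n+O(1)$, so $\log|x_n|=-\Real(1/\chi)\log n+O(1)$. By \eqref{eq:rates}, $\Real(1/\chi)=0$. This contradicts $x_n\to0$.

\emph{Step 3: $\G$ is resonant.} After $1+\ord a$ further blow-ups,
$$G=(xe^{uA},ye^{uB}),\qquad u=x^ly^m,\quad l\ge1,$$
where $A,B$ are holomorphic, $A(0,0)=a_0\ne0$ and $B(0,0)=\beta a_0$. Here $\beta=-l/m$ is the new residue. Write $u=v^g$, where $g=\gcd(l,m)$ and $v$ is a monomial. We claim that, for every $N$, a change of coordinates $(xe^{h_1},ye^{h_2})$ makes $A$ and $B$ polynomials in $v$ modulo $y^N$. Such changes preserve the above form of $G$.

First replace $y$ with $ye^{-h(x)}$, where $h$ is defined as in Step 2. This gives $B(x,0)=\beta A(x,0)$. Next apply $(xe^{\eta(x)},ye^{\beta\eta(x)})$, where $1+x\eta'(x)=a_0/A(x,0)$ and $\eta(0)=0$. This preserves $u$ and gives $A(x,0)=a_0$, $B(x,0)=\beta a_0$.

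Now let $t\ge1$ and $h_1,h_2\in y^t\C\{x\}$. Put $h_0=lh_1+mh_2$ and $\mathcal D=x\partial_x+\beta y\partial_y$. Since $\Delta h_i=u(a_0\mathcal Dh_i+O(y^{t+1}))$, the new functions satisfy, modulo $y^{t+1}$,
$$\tilde A\equiv A+a_0(\mathcal Dh_1-h_0),\qquad l\tilde A+m\tilde B\equiv lA+mB+a_0\mathcal Dh_0.$$
The operator $\mathcal D$ multiplies $x^sy^t$ by $s+\beta t$. This number vanishes exactly when the monomial is a power of $v$, and otherwise has modulus at least $1/m$. Choosing first $h_0$ and then $h_1$, we remove all terms of degree $t$ in $y$ that are not powers of $v$. The claim follows by induction on $t$.

These changes converge formally, and in the limit $lA+mB$ is a series in $v$ without constant term. If this series were zero, $v$ would be a formal first integral and (E2) would hold. So $v\circ G=v+cv^{k+1}+\cdots$ in the limit coordinates, for some $c\ne0$ and $k\ge1$. Stop the process at $N=(m+1)(2k+1)$. By \eqref{eq:flat}, $|v_n|\ge|y_n|^{m+1}$ for large $n$, so $y_n^N=O(v_n^{2k+1})$. Lemma~\ref{lem:slow} then gives $|x_n|\le|v_n|^\varepsilon\le|y_n|^\varepsilon$, contrary to \eqref{eq:flat}.
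\end{proof}

\section{$\G$-periodic case: conclusion}\label{sec:concl}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Cases (i) and (ii) are \cite[Theorem 1]{LRRS}. If $F|_\G$ is repelling, there is no asymptotic orbit: after resolving $\G$, the ratio $x_{n+1}/x_n$ would tend to a number of modulus greater than one. If $F$ is periodic, no non-trivial orbit tends to $0$.

There remains the case where $G=F^k\ne\mathrm{id}$ fixes $\G$ pointwise. Since $\G$ is $F$-invariant, the $F$-orbit of a point is asymptotic to $\G$ if and only if its $G$-orbit is. If $\mu$ is non-constant, or is a constant with $|\mu|\ne1$, then $\omega$ is bounded below. If $\mu\equiv e^{2\pi i\theta}$ with $\theta$ irrational, then \eqref{eq:B} is the usual Brjuno condition on $\theta$, which holds because (E1) is excluded. In all these cases the base is empty, by Theorem~\ref{th:barrier}.

Otherwise $\G$ is unipotent. If it is not irregular, the base is empty by Theorem~\ref{th:reg}. If it is irregular, the sets of Theorem~\ref{th:irreg} avoid the exceptional divisor, so they descend to a base of $(G,\G)$. Let $U$ be their union. Then $U\cup F(U)\cup\dots\cup F^{k-1}(U)$ is an open stable manifold of $F$ with finitely many components, and it is a base of $(F,\G)$.
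\end{proof}

\section{$\G$-irrationally neutral case: absence of asymptotic orbits}\label{sec:none}

\begin{theorem}\label{th:none}
If \eqref{eq:C} fails and $(F,\G)\in\mathcal S_\lambda$, then no orbit of $F$ is asymptotic to $\G$.
\end{theorem}

\begin{proof}
We have $|\lambda^q-1|\ge c^q$ for some $c>0$ and all $q\ge1$. So the equation $h(\lambda x)-h(x)=\psi(x)$ has a convergent solution whenever $\psi$ is convergent and $\psi(0)=0$. Likewise, $h(\lambda x)-\lambda h(x)=\psi(x)$ has one whenever $\psi'(0)=0$.

Choose coordinates with $\G=\{y=0\}$ and $F(x,0)=(\lambda x,0)$. Solving the first equation for $\psi=\log\partial_y(y\circ F)(x,0)$ and replacing $y$ with $ye^{-h(x)}$, we get $y\circ F=y+O(y^2)$. Suppose that, for some $j\ge1$,
$$F=\bigl(\lambda xA(y)+y^jf(x)+O(y^{j+1}),\ yB(y)+y^{j+1}g(x)+O(y^{j+2})\bigr),$$
where $A,B$ are polynomials with $A(0)=B(0)=1$. The change of coordinates $(x+y^jh_1(x),\,y+y^{j+1}h_2(x))$ adds $h_1(\lambda x)-\lambda h_1(x)$ to $f$ and $h_2(\lambda x)-h_2(x)$ to $g$. So we can make $f$ linear and $g$ constant, and absorb them in $A$ and $B$. Thus, for any $N$, there are analytic coordinates with $\G=\{y=0\}$ and
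$$F=\bigl(\lambda xA(y)+O(y^N),\ yB(y)+O(y^{N+1})\bigr).$$

Let $k+1<\infty$ be the multiplicity of the isolated fixed point, and take $N=2k+2$. The equation $x\circ F=x$ defines a smooth curve $x=O(y^N)$. Restricting $y\circ F-y$ to it, we see that $B-1$ has order $k\geq1$. An orbit asymptotic to $\G$ would satisfy $\log|x_{n+1}/x_n|=\Real\log A(y_n)+O(y_n^{N-1})$. Lemma~\ref{lem:slow}, with $v_n=y_n$, would then contradict \eqref{eq:flat}.
\end{proof}

\section{$\G$-irrationally neutral case: existence of asymptotic orbits}\label{sec:ex}

For an increasing sequence of positive integers $q_j$, consider
\begin{equation}\label{eq:F}
F(x,y)=\Bigl(\lambda x\,e^{-y^2\varphi(x)},\ y(1+y^3)^{-1/3}\Bigr),\qquad\varphi(x)=\sum_{j\ge1}\frac{x^{q_j}}{q_j2^{q_j}}.
\end{equation}
With $\G=\{y=0\}$, we have $(F,\G)\in\mathcal S_\lambda$. The following result, together with Theorem~\ref{th:none}, proves Theorem~\ref{th:irr}.

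\begin{theorem}\label{th:ex}
If \eqref{eq:C} holds, the $q_j$ can be chosen so that:
\begin{enumerate}[(i)]
\item uncountably many orbits in $\{x\ne0\}$ tend to $0$;
\item all the orbits in $\{x\ne0\}$ that tend to $0$ are asymptotic to $\G$;
\item every stable manifold with finitely many components lies in $\{x=0\}$.
\end{enumerate}
\end{theorem}

The idea is that $y_n^2$ decays like $n^{-2/3}$, which is not summable but is square summable. The $j$-th term of $\varphi$ acts as a resonant term until a time of order $|\lambda^{q_j}-1|^{-1}$, and pushes suitable orbits much closer to $0$. Afterwards it averages out, so this progress is not undone.

We choose the $q_j$ inductively. Let $\varphi_j$ be the sum of the first $j-1$ terms of $\varphi$. Let $h_j,h_j^*$ be the polynomials without constant term such that
$$h_j(\lambda x)-h_j(x)=\varphi_j(x),\qquad h_j^*(\lambda x)-h_j^*(x)=x\varphi_j'(x).$$
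Let $M_j\ge1$ bound them and their first derivatives on $|x|\le1$. Put $\delta_j=|\arg\lambda^{q_j}|$, with $\arg\in(-\pi,\pi]$, put $q_0=\delta_0=1$, and set
$$K_j=C_0\,(M_j+j+q_{j-1}+\delta_{j-1}^{-1}),$$
where $C_0$ is a large absolute constant. The number $K_j$ depends only on $\lambda$ and $q_1,\dots,q_{j-1}$. By \eqref{eq:C}, we can choose $q_j$ with
\begin{equation}\label{eq:choice}
q_j\ge e^{jK_j},\qquad\delta_j\le e^{-10K_jq_j}.
\end{equation}
Put $N_j=q_j^6$. Then $N_j\le\delta_j^{-1}<N_{j+1}-N_j$. Moreover $|\varphi|,|\varphi'|\le1$ on $|x|\le1$.

Write $a_n=y_n^2$. A \emph{segment} is a piece of orbit $(x_n,y_n)$, indexed by $m\le n\le m'$ with $m\ge8$, such that
$$0<|x_n|\le1,\qquad|a_n-\varpi n^{-2/3}|\le n^{-4/3}$$
for a fixed cube root of unity $\varpi$. In particular $|a_n|\le2n^{-2/3}\le1/2$. In the next three lemmas, all implied constants are absolute.

\begin{lemma}\label{lem:avg}
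For a segment with $m'\le N_j$, we have $\bigl|\log|x_{m'}/x_m|\bigr|\le K_j$. Moreover, the derivative of $\log x_{m'}$ with respect to $\log x_m$, for fixed $y_m$, has modulus at least $e^{-K_j}$.
\end{lemma}

\begin{proof}
Since $x_{n+1}=\lambda x_n+O(n^{-2/3})$ and $a_{n+1}-a_n=O(n^{-4/3})$, we have
\begin{equation}\label{eq:tel}
a_n\varphi_j(x_n)=a_{n+1}h_j(x_{n+1})-a_nh_j(x_n)+O(M_jn^{-4/3})
\end{equation}
along any segment, and similarly for $x\varphi_j'$ and $h_j^*$. On the unit disc, $\varphi-\varphi_j$ and its derivative are $O(2^{-q_j})$, while $\sum_{n<N_j}|a_n|=O(q_j^2)$. So the sums $\sum a_n\varphi(x_n)$ and $\sum a_nx_n\varphi'(x_n)$ over $m\le n<m'$ are $O(M_j)$. The first bound gives the first assertion. The derivative equals $\prod(1-a_nx_n\varphi'(x_n))$, and $\sum|a_n|^2=O(1)$, so the second bound gives the other one.
\end{proof}

For a given $j$, we abbreviate $q=q_j$, $N=N_j$, $\delta=\delta_j$ and $\zeta=\lambda^q$. For $n\ge N$ we put
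$$Z_n=\zeta^{n-N}x_n^{-q},\qquad S_n=\sum_{k=N}^{n-1}k^{-2/3}\zeta^{k-N},\qquad B_n=\varpi2^{-q}S_n,\qquad B_n^*=\max_{N\le k\le n}|B_k|.$$

\begin{lemma}\label{lem:stage}
For a segment indexed from $N_j$ to $n\le N_{j+1}$, we have
$$|Z_n-Z_N-B_n|\le\frac{K_j}{q_j}\,(|Z_N|+B_n^*).$$
\end{lemma}

\begin{proof}
Put $W_k=Z_k\exp(-qa_kh_j(x_k))$ and $t_k=2^{-q}a_kx_k^q$. Since $Z_{k+1}=Z_k\exp(qa_k\varphi(x_k))$, equation \eqref{eq:tel} gives $W_{k+1}=W_k\exp(t_k+O(\epsilon_k))$, where
$$\epsilon_k=qM_jk^{-4/3}+qk^{-2/3}2^{-q_{j+1}}.$$
We have $t_k^2=O(\epsilon_k)$. Also $W_k/Z_k=1+O(qM_jk^{-2/3})$, and $qM_jk^{-2/3}\le M_jq^{-3}$ is small. Hence $(B_{k+1}-B_k)/W_k=t_k+O(\epsilon_k)$, and so
$$W_{k+1}=W_k+(B_{k+1}-B_k)+\theta_kW_k,\qquad\theta_k=O(\epsilon_k).$$
The sum $\Theta=\sum_{N\le k<n}|\theta_k|$ is $O(M_j/q+qq_{j+1}^22^{-q_{j+1}})=O(M_j/q)$, and in particular less than $1/2$. Summing the recurrence, we first get $\max_{k\le n}|W_k|\le2(|W_N|+B_n^*)$, and then
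$$|W_n-W_N-B_n|\le2\Theta(|W_N|+B_n^*).$$
Since $W_k/Z_k=1+O(M_jq^{-3})$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:spiral}
There are an absolute constant $c>0$ and numbers $\kappa_j$ of modulus one such that
$$\Real(\kappa_jS_n)\ge c\max_{N\le k\le n}|S_k|\quad\text{for all }n\ge N,$$
and $|S_n|\ge c\delta^{-1/3}$ for $n>N+\delta^{-1}$.
\end{lemma}

\begin{proof}
Splitting the sum at $k=N+\delta^{-1}$ and summing the tail by parts, we get $|S_n|\le C\delta^{-1/3}$ for all $n$. If $\delta(n-N)\le1$, then
$$\Real S_n\ge\tfrac12\sum_{k=N}^{n-1}k^{-2/3}\ge\tfrac12\max_{k\le n}|S_k|.$$
Given $n$, put $\alpha_k=k^{-2/3}$ for $k<n$ and $\alpha_n=0$. Then
$$(1-\zeta)S_n=\sum_{k=N+1}^n(\alpha_{k-1}-\alpha_k)(1-\zeta^{k-N}),$$
and every term has non-negative real part. If $\delta(n-N)>1$, the terms with $1/2\le\delta(k-N)\le1$ contribute at least $c_1\delta^{2/3}$ to the real part, because $N\le\delta^{-1}$. So, with $\kappa=(1-\zeta)/|1-\zeta|$, we always have $\Real(\kappa S_n)\ge0$, and $\Real(\kappa S_n)\ge c_1\delta^{-1/3}$ if $\delta(n-N)>1$. It suffices to take for $\kappa_j$ the direction of $\kappa+\min(1/2,c_1/2C)$.
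\end{proof}

By \eqref{eq:choice}, the ratio $K_j/q_j$ tends to $0$, and it is always less than $\min(1/4,c/2)$ if $C_0$ is large. Moreover, at the time $n=N_{j+1}$,
\begin{equation}\label{eq:big}
|B_n|\ge cB_n^*,\qquad|B_n|\ge c\,2^{-q}e^{10K_jq/3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
(i) We use orbits with $y_n=n^{-1/3}$ for $n\ge N_1$, so that $\varpi=1$. A closed disc in the plane of $\log x$ is \emph{$j$-good} if its radius is $1/(2q_j)$, its center $\xi$ satisfies $\kappa_je^{-q_j\xi}>0$, and $|x|\le1/4$ on it.

Let $\log x_N$ belong to a $j$-good disc $D$. Then $\Real(\kappa_jZ_N)\ge|Z_N|/2$. As long as $n\le N_{j+1}$ and the orbit forms a segment, Lemmas~\ref{lem:stage} and~\ref{lem:spiral} give
$$|Z_n|\ge\Real(\kappa_jZ_n)\ge\tfrac14|Z_N|+\tfrac c2B_n^*.$$
Hence $|x_n|\le4^{1/q}|x_N|\le2|x_N|\le1/2$, and so $|x_{n+1}|\le e^{1/2}/2<1$. By induction, the orbit forms a segment up to the time $N_{j+1}$. Using \eqref{eq:big}, we get
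\begin{equation}\label{eq:decay}
|x_n|\le2|x_{N_j}|\quad\text{for }N_j\le n\le N_{j+1},\qquad|x_{N_{j+1}}|\le e^{-3K_j}\le1/4.
\end{equation}

By Lemma~\ref{lem:avg}, the holomorphic map $\log x_{N_j}\mapsto\log x_{N_{j+1}}$ has derivative of modulus at least $e^{-K_{j+1}}$ on $D$. Lifting radii, we see that its image contains a disc of radius $e^{-K_{j+1}}/(2q_j)\ge10/q_{j+1}$. This disc contains two $(j+1)$-good discs whose centers differ by $2\pi i/q_{j+1}$, and these have disjoint images in the $x$-plane.

Start with a $1$-good disc and choose one of the two discs at each step. By compactness, every sequence of choices is followed by some orbit, and different sequences give different orbits. All of them tend to $0$, by \eqref{eq:decay}.

\smallskip
(ii) Consider an orbit in $\{x\ne0\}$ that tends to $0$. Then $y_n\ne0$ and $y_n^{-3}=y_0^{-3}+n$. Since $y_{n+1}/y_n\to1$, we have $a_n=\varpi n^{-2/3}+O(n^{-5/3})$ for a fixed $\varpi$. So the orbit forms segments from some time $m$ on. For large $j$, Lemma~\ref{lem:avg} gives
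\begin{equation}\label{eq:ZN}
|Z_{N_j}|\le(e^{K_j}/|x_m|)^{q_j}\le e^{2K_jq_j}.
\end{equation}
For $N_j\le n\le N_{j+1}$, Lemma~\ref{lem:stage} gives $|Z_n|\le2(|Z_{N_j}|+3n^{1/3})$. Therefore
$$\log\frac1{|x_n|}\le2K_j+\frac{\log n}{q_j}+O(1)=o(\log n),$$
because $K_j\le(\log q_j)/j\le(\log n)/j$. As $|y_n|\sim n^{-1/3}$, this is \eqref{eq:flat}.

\smallskip
(iii) Suppose that $S$ is a stable manifold with finitely many components, not contained in $\{x=0\}$. The set $\{x\ne0\}$ is invariant, so some component $S'$ contains a point $P$ with $x\ne0$ and satisfies $F^k(S')\subset S'$ for some $k\ge1$. A proper analytic subset does not disconnect $S'$. Hence there is a path $P(t)$, $0\le t\le1$, from $P$ to $F^k(P)$ in $S'\setminus\{x=0\}$. Write $F^n(P(t))=(x_n(t),y_n(t))$.

The iterates are bounded on $S'$, so by Montel's theorem they tend to $0$ uniformly on the path. As in (ii), all these orbits form segments from a common time $m$ on. By continuity they have the same $\varpi$, so $B_n$ does not depend on $t$. Moreover, \eqref{eq:ZN} holds uniformly in $t$ for large $j$.

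Take $n=N_{j+1}$. By \eqref{eq:big}, \eqref{eq:ZN} and Lemma~\ref{lem:stage}, $Z_n(t)/B_n\to1$ uniformly in $t$ as $j\to\infty$. Thus $(x_n(t)/x_n(0))^{q_j}$ stays within $1/2$ of $1$ for all $t$. By continuity in $t$,
$$x_n(1)/x_n(0)=1+O(1/q_j).$$
On the other hand, $x_n(1)/x_n(0)=x_{n+k}(0)/x_n(0)$ tends to $\lambda^k\ne1$. This contradiction ends the proof.
\end{proof}

\end{document}
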